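# On switching and chip-firing processes with large rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ARRIVAL, the problem of predicting where a train stops in a directed graph whose vertices alternate between two outgoing edges. A polynomial algorithm for it was found recently, but the problem was not known to be hard for P. We prove that ARRIVAL is P-complete, already for planar graphs of treewidth at most 3 in which all directed cycles pass through one vertex.

The construction can be described in terms of *rotations*, the aligned integer circulations that occur in Karzanov's study of stable assignments. A small graph can have an exponentially large rotation, and we arrange that one turn of it scans all possible computations of a Boolean circuit. We prove two further results. The acyclic problem with exponentially many trains is NC-equivalent to the stable marriage problem. For chip-firing on simple directed graphs, halting is NP-complete and reachability is coNP-complete.

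*Keywords*: ARRIVAL, rotor-routing, chip-firing, rotation, P-completeness, stable marriage

## 1. Introduction

Deterministic analogs of random walks on graphs have been studied for decades under the names of rotor-routing and chip-firing. A basic algorithmic question about them was posed by Dohrau, Gärtner, Kohler, Matoušek and Welzl [4] and is known as ARRIVAL.

The input is a directed graph with two terminal vertices, in which every other vertex has two outgoing edges. A train starts at a given vertex, and each vertex sends it along its two edges in turn. One has to decide at which terminal the train stops. The route can be exponentially long, so direct simulation is not efficient.

The problem was placed in NP ∩ coNP in [4]. Gärtner, Haslebacher and Hoang [10] gave a subexponential algorithm, as well as a polynomial one for graphs with a feedback vertex set of bounded size. Haslebacher [12] obtained a quasi-polynomial bound for bounded treewidth. Recently Fan and Kim [6] gave a polynomial algorithm for all graphs.

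The known lower bounds do not match this. Fearnley, Gairing, Mnich and Savani [8] proved that ARRIVAL is NL-hard. They obtained P-hardness only for a succinct model, where a vertex may have an exponentially long switching order. Webster [21] obtained P-hardness for another extension, with recursive calls. For the original problem, the best bound we know of is due to Manuell [17]: it is hard for the classes PL and CC. Here CC is the class of problems reducible to evaluating comparator circuits or, equivalently, to the stable marriage problem. Whether ARRIVAL is P-hard has remained open.

In this paper we prove that it is (Theorem 5.4). So ARRIVAL is P-complete, and it has no efficient parallel algorithm unless NC = P. The graphs we use are planar, have treewidth at most 3, and become acyclic when one vertex is deleted.

A related structure appears in the work of Karzanov [16] on stable assignments with choice functions of mixed type. There an agent spreads a change equally over several tied edges. As a result, the elementary transformations of stable assignments, called *rotations*, are integer circulations on strongly connected graphs that take equal values on the edges leaving each vertex. By gluing copies of a small graph, he shows that a rotation can be exponentially large [16, Remark 3].

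A switch also spreads its load equally, one unit at a time, and the periods of the train are multiples of a rotation. In our graphs, a large rotation can be viewed as a clock. One turn of the clock lists all binary strings of length $N$, and small parts of the graph discard every string except the computation of a given circuit.

We obtain two more results. The first concerns the problem from which Manuell's reduction starts, namely Aaronson's Digi-Comp problem [1], where exponentially many trains run through an acyclic graph. After a suitable shift along the rotation, only polynomially many trains remain. It follows that this problem is NC-equivalent to the stable marriage problem (Theorem 6.2). So it cannot yield P-hardness of ARRIVAL unless stable marriage is itself P-complete under NC reductions.

The second concerns the halting and reachability problems for chip-firing on directed graphs, which go back to Björner and Lovász [2]. Farrell and Levine [7] proved that halting is NP-complete when edge multiplicities are written in binary, and left the case of simple graphs open. Reachability lies in coNP [15], and Tóthmérész [20] showed that for multigraphs it is not in P unless NP = coNP. We prove that, already for simple graphs, halting is NP-complete and reachability is coNP-complete (Theorem 7.3).

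Several ingredients come from earlier work. Rotations coincide with the primitive period vectors of [2]. The binary counter made of switches appears in [4]. Rotor sequences composed of the blocks 01 and 10, and networks in which one rotor feeds two others that either release the train or send it back, were studied by He [13] for a different purpose. Approximating a rotor process by a linear one is a standard method [9, 14]. The encoding of satisfiability by residues is due to Stockmeyer and Meyer [18], and sums of sawtooth functions are used in a similar way by Ekberg and Yi [5] in scheduling.

Section 2 gives the definitions and the results that we quote. Section 3 introduces rotations. In Section 4 we build small switch graphs that read binary digits, and in Section 5 we assemble them to prove the main theorem. Section 6 deals with acyclic graphs. Section 7 deals with chip-firing and ends with an open question.

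## 2. Definitions and known results

• A *switch graph* is a finite directed graph $H=(V,E)$ with a distinguished *origin* $o$. Each vertex is either a *terminal*, which has no outgoing edges, or a *switch*, which has two outgoing edges called *first* and *second*. The departures from a switch use its first edge, its second edge, its first edge, and so on. When several trains are run one after another, the switches are not reset between them.

We assume that a terminal is reachable from every vertex. Then every train stops [4]. In the problem ARRIVAL, $H$ has two terminals $d_0,d_1$, and one asks whether a train starting at $o$ stops at $d_1$. (Adding two loops at $d_0$ gives the formulation with a single destination.) The *closure* $\hat H$ is obtained from $H$ by adding an edge from each terminal to $o$.

• In *chip-firing* we are given a strongly connected directed graph and a *configuration* $\sigma$, which places $\sigma(v)\in\mathbb Z_+$ chips at each vertex $v$. A vertex holding at least as many chips as its outdegree may *fire*, sending one chip along each outgoing edge. A sequence of firings is a *game*. The *halting problem* asks whether all games from $\sigma$ are finite. The *reachability problem* asks whether some game leads from $\sigma$ to a given $\sigma'$. A graph is *simple* if it has no loops or parallel edges.

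• A *comparator circuit* acts on a set of wires carrying given Boolean constants. Each gate replaces the values $(a,b)$ on two wires by $(a\vee b,\,a\wedge b)$. The problem CCV asks for the final value on a given wire. In the problem DIGICOMP we are given an acyclic switch graph, a terminal $d$, and integers $T,\theta$ in binary. We ask whether at least $\theta$ out of $T$ trains started at $o$ stop at $d$.

• All reductions are many-one. We quote the following facts.

**(2.1)** The following circuit value problem is P-complete under logarithmic-space reductions [11]. Given a list of gates, each a constant or the NAND of two earlier gates, find the value of the last gate.

**(2.2)** ARRIVAL is in P [6]. For graphs that become acyclic after deleting one vertex, this is already shown in [10].

**(2.3)** Under logarithmic-space reductions, CCV is equivalent to deciding whether a given pair belongs to the man-optimal stable marriage [3, 19]. Also CCV reduces to DIGICOMP, even with $\theta=1$ and $T$ in unary [1].

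**(2.4)** For chip-firing, the halting problem is in NP [7] and the reachability problem is in coNP [15].

## 3. Rotations

**Definition 1.** A real function $\rho$ on the edges of a directed graph is an *aligned circulation* if, at each vertex $v$, the inflow equals the outflow and all edges leaving $v$ have the same value. This value is denoted by $\rho(v)$. A positive integer aligned circulation whose values have greatest common divisor 1 is a *rotation*.

These are the rotations of [16, Section 4], written for the directed version of the active graph considered there.

**Lemma 3.1.** *A strongly connected graph with at least one edge has exactly one rotation, and every aligned circulation is a multiple of it.*

**Proof.** A function $\rho$ that is constant on the edges leaving each vertex is a circulation if and only if $v\mapsto \deg^+(v)\rho(v)$ is invariant for the uniform random walk. This walk is irreducible and has rational transition probabilities. So its invariant vectors form a line spanned by a positive rational vector. ∎

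The connection with our processes is as follows.

**(3.1)** If a train in $\hat H$ has returned to $o$ and has left every switch an even number of times, then its edge traversal counts form an aligned circulation. The same holds for the numbers of chips sent along the edges in a game that restores the initial configuration.

Rotations become large under gluing. The next lemma states the mechanism of [16, Remark 3].

**Lemma 3.2.** *Let strongly connected graphs $H_1,\dots,H_K$ share one vertex $h$ and be otherwise disjoint. Let $\rho_i$ be the rotation of $H_i$, and let $\Lambda$ be the least common multiple of the numbers $\rho_i(h)$. Then the rotation of the union equals $(\Lambda/\rho_i(h))\,\rho_i$ on $H_i$.*

**Proof.** This function is a positive integer circulation. It is aligned at each vertex other than $h$, and it equals $\Lambda$ on all edges leaving $h$. The greatest common divisor of its values is that of the numbers $\Lambda/\rho_i(h)$, which is 1. ∎

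**Example 1.** A *petal of order $m$* has vertices $h,v,w_1,\dots,w_m$ and edges $hv$, $vw_i$, $w_ih$ for $i=1,\dots,m$. Its rotation equals $m$ on $hv$ and 1 on all other edges. If petals are glued at $h$, then $\rho(h)$ is the least common multiple of their orders.

We return to this example in Section 7. For ARRIVAL we use growth along a chain, in which each new part doubles the rotation on the parts before it.

## 4. Devices and programs

**Definition 2.** A *device* is an acyclic switch graph with two terminals, called *exit 0* and *exit 1*. Its origin is called the *entry*. Let trains numbered $0,1,2,\dots$ be run from the entry. The device *realizes* a function $g:\mathbb Z_+\to\{0,1\}$ if, for every $i\ge0$, train $2i$ takes exit $g(i)$ and train $2i+1$ takes exit $1-g(i)$.

We say that a train is *accepted* if it takes exit 0. The definition gives the following property.

**(4.1)** If a device realizes $g$, then exactly one of the trains $2i$ and $2i+1$ is accepted, namely train $2i+g(i)$. Exactly $i$ trains are accepted before it.

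Let $\beta_j(i):=\lfloor i/2^j\rfloor \bmod 2$ be the $j$-th binary digit of $i$, and let $\alpha(i):=1-\beta_2(i+1)$. If the last three binary digits of $i$ are $0,a,b$, then adding 1 carries into the third digit from the end exactly when $a=b=1$. Therefore
$$
\alpha(i)=\mathrm{NAND}(a,b)\qquad\text{if } i\equiv 2a+b \pmod 8,\quad a,b\in\{0,1\}. \tag{4.2}
$$
The two constant functions, the functions $\beta_j$, and $\alpha$ are called *elementary*.

**Lemma 4.1.** *A constant is realized by a device with one switch, $\beta_j$ by a device with $j+3$ switches, and $\alpha$ by a device with five switches.*

**Proof.** For a constant $c$, take a switch whose first edge goes to exit $c$ and whose second edge goes to exit $1-c$.

For $\beta_j$, take switches $c_0,\dots,c_j,p,q$ with entry $c_0$ and the following edges.

| switch | first edge goes to | second edge goes to |
|---|---|---|
| $c_t$ $(t<j)$ | $p$ | $c_{t+1}$ |
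| $c_j$ | $p$ | $q$ |
| $p$ | exit 0 | exit 1 |
| $q$ | exit 1 | exit 0 |

By induction on $t$, train $n$ visits $c_t$ if and only if $2^t$ divides $n+1$. Likewise, it visits $q$ if and only if $2^{j+1}$ divides $n+1$. Otherwise it visits $p$. Hence $q$ has been visited $b:=\lfloor n/2^{j+1}\rfloor$ times before train $n$, and $p$ has been visited $n-b$ times.

If train $n$ visits $p$, it takes exit $(n-b)\bmod 2$. If it visits $q$, then $n$ is odd and the train takes exit $(1+b)\bmod 2$. In both cases the exit is $(n+b)\bmod 2$. For $n=2i$ and for $n=2i+1$ we have $b=\lfloor i/2^j\rfloor$, so the device realizes $\beta_j$.

For $\alpha$, run two trains through the device for $\beta_2$. They visit $c_0$ and $p$ twice, $c_1$ once, and no other switch. So reversing the order of the two edges at $c_1$ gives a device that realizes $i\mapsto\beta_2(i+1)$. It remains to interchange the exits. ∎

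**Definition 3.** A *program* is a sequence $g_1,\dots,g_N$ of elementary functions in which $g_k=\beta_j$ is allowed only for $k\ge j+2$, and $g_k=\alpha$ only for $k\ge4$. Its *trace* $b_1,\dots,b_N$ is defined by
$$
z_0:=0,\qquad b_k:=g_k(z_{k-1}),\qquad z_k:=2z_{k-1}+b_k .
$$
The digit $b_N$ is the *result* of the program.

Thus $z_k$ has the binary expansion $b_1\dots b_k$. A step with $g_k=\beta_j$ copies an earlier digit: $b_k=b_{k-1-j}$.

**Lemma 4.2.** *Given a circuit with $m$ gates as in (2.1), one can construct in logarithmic space a program of length $4m$ whose result is the value of the circuit.*

**Proof.** Gate $t$ is represented by the four functions $g_{4t-3},\dots,g_{4t}$. If the gate is a constant $c$, these are the constants $0,0,0,c$. If it is the NAND of gates $r,s<t$, they are
$$
0,\qquad \beta_{4(t-r)-3},\qquad \beta_{4(t-s)-2},\qquad \alpha .
$$
Since $r,s\ge1$, the restrictions in Definition 3 hold. In the second case the first three digits produced are $0,b_{4r},b_{4s}$, and (4.2) gives $b_{4t}=\mathrm{NAND}(b_{4r},b_{4s})$. By induction, $b_{4t}$ is the value of gate $t$. The construction needs only arithmetic on gate numbers. ∎

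## 5. P-completeness of ARRIVAL

Fix a program $g_1,\dots,g_N$. We construct a switch graph $H$ from the devices of Lemma 4.1.

Take a device $B$ for $\beta_0$, and let its entry be the origin $o$. For each *side* $\varepsilon\in\{0,1\}$ and each $k=1,\dots,N$, take a separate copy $D_k^\varepsilon$ of the device for $g_k$. Make the following identifications.

(a) Exit $\varepsilon$ of $B$ is the entry of $D_N^\varepsilon$.

(b) Exit 0 of $D_k^\varepsilon$ is the entry of $D_{k-1}^\varepsilon$ if $k>1$, and is the terminal $d_\varepsilon$ if $k=1$.

(c) Exit 1 of every $D_k^\varepsilon$ is the origin $o$.

So each side is a chain
$$
B\to D_N^\varepsilon\to D_{N-1}^\varepsilon\to\dots\to D_1^\varepsilon\to d_\varepsilon ,
$$
and a train that is not accepted by some $D_k^\varepsilon$ returns to $o$. We write $D_0^\varepsilon$ for $d_\varepsilon$. In each device both exits are reachable from every switch, so a terminal is reachable from every vertex of $H$.

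Let the train move forever in the closure $\hat H$. Every directed cycle of $\hat H$ contains $o$. Hence the route splits into *trips* from $o$ to $o$, which we number $0,1,2,\dots$. A trip enters each device at most once. So each device receives a sequence of *arrivals*, also numbered from 0, and treats them as in Definition 2.

Trips $2y$ and $2y+1$ form the *pair* $y$. Since $B$ realizes $\beta_0$, we have:

**(5.1)** One trip of pair $y$ goes to each side, and the earlier of the two goes to side $\beta_0(y)$.

For $0\le y<2^N$, regard $y$ as a string of $N$ binary digits. Let $y^{(k)}:=\lfloor y/2^{N-k}\rfloor$ be the number formed by its first $k$ digits. We say that $y$ is *correct at $k$* if
$$
y^{(k)}=2y^{(k-1)}+g_k\bigl(y^{(k-1)}\bigr).
$$

**Lemma 5.1.** *Let $0\le y<2^N$, $0\le k\le N$ and $\varepsilon\in\{0,1\}$. The trip of pair $y$ that goes to side $\varepsilon$ reaches $D_k^\varepsilon$ if and only if $y$ is correct at all of $k+1,\dots,N$. In that case it is arrival number $y^{(k)}$ at $D_k^\varepsilon$.*

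**Proof.** We use downward induction on $k$. For $k=N$ the assertion follows from (5.1).

Suppose that it holds for some $k\ge1$. The trip can reach $D_{k-1}^\varepsilon$ only through $D_k^\varepsilon$. So assume that $y$ is correct at $k+1,\dots,N$. Then the trip is arrival number $y^{(k)}$ at $D_k^\varepsilon$, and this number is $2i$ or $2i+1$ for $i=y^{(k-1)}$.

By (4.1), the trip is accepted if and only if $y^{(k)}=2i+g_k(i)$, that is, if and only if $y$ is correct at $k$. In that case exactly $i$ trips were accepted before it. So it is arrival number $y^{(k-1)}$ at $D_{k-1}^\varepsilon$. ∎

The strings examined in this lemma make up exactly one turn of the rotation.

**Proposition 5.2.** *The edge traversal counts of the first $2^{N+1}$ trips form the rotation $\rho$ of $\hat H$. It satisfies $\rho(o)=2^N$ and $\rho(d_0)=\rho(d_1)=1$. Both terminals are visited by the pair $z_N$, and the terminal $d_{b_N}$ is visited first.*

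**Proof.** Each choice of the first $k$ digits has exactly one extension that is correct at $k+1,\dots,N$. By Lemma 5.1, these trips enter $D_k^\varepsilon$ exactly $2^k$ times.

For $k=0$, the only string correct at all of $1,\dots,N$ is $z_N$. So each terminal is visited once, by a trip of pair $z_N$. By (5.1), the earlier of these two trips goes to side $\beta_0(z_N)=b_N$.

Next consider a device for $\beta_j$ that is entered $2^k$ times, where $k\ge j+2$. Its switches $c_t$, $q$ and $p$ are visited $2^{k-t}$, $2^{k-j-1}$ and $2^k-2^{k-j-1}$ times, respectively. All these numbers are positive and even. The same count applies to the device for $\alpha$, with $j=2$, and to $B$, with $j=0$ and $k=N+1$. The switch of a constant device is visited $2^k$ times, where $k\geq 1$.

By (3.1), the traversal counts form a positive aligned circulation. It takes the value 1 on the edges leaving the terminals, so it is the rotation. ∎

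**Example 2.** Let $N=2$, $g_1=1$ and $g_2=\beta_0$, so that the trace is $1,1$. Trips $0,\dots,7$ go to sides $0,1,1,0,0,1,1,0$. Of the pairs $00,01,10,11$, the devices $D_2^\varepsilon$ accept $00$ and $11$. Of these two, the devices $D_1^\varepsilon$ accept $11$. The first trip of this pair is trip 6, and it reaches $d_1$.

**Lemma 5.3.** *The graph $H-o$ is acyclic, and its underlying undirected graph is outerplanar. Hence $H$ is planar and has treewidth at most 3.*

**Proof.** Acyclicity follows from (a)–(c), since the devices are acyclic.

After $o$ is deleted, $B$ becomes a 4-cycle through its switches $p,q$ and its two exits. A constant device becomes one edge. Any other device $D_k^\varepsilon$ becomes the cycle $c_0,c_1,\dots,c_j,q,x,p$, where $x$ is its exit 0, together with the chords $pc_1,\dots,pc_j$. These chords have a common end, so they do not cross.

All these pieces are outerplanar, and they are joined in a chain at cut vertices. So $H-o$ is outerplanar. An outerplanar graph has treewidth at most 2. Adding one vertex to it gives a planar graph of treewidth at most 3. ∎

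**Theorem 5.4.** *ARRIVAL is P-complete under logarithmic-space reductions. It remains P-complete for planar graphs of treewidth at most 3 in which every directed cycle contains the origin.*

**Proof.** Given a circuit as in (2.1), form the program of Lemma 4.2 and then the graph $H$. This graph has $O(N^2)$ vertices. A vertex is specified by its side, the index $k$, and its position in the device, and its two successors are computed from these data in logarithmic space.

Until its first visit to a terminal, the train moves in $H$ exactly as in $\hat H$. By Proposition 5.2 it stops at $d_{b_N}$, and by Lemma 4.2 the digit $b_N$ is the value of the circuit. Lemma 5.3 gives the restrictions on $H$. Membership in P is (2.2). ∎

**Remark 1.** Changing an input constant of the circuit only reverses the order of the edges at two switches. It does not change the graph or its rotation. So the answer depends on the order of events within one turn, which the circulation itself does not record.

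## 6. Acyclic graphs and stable marriages

The graphs of Theorem 5.4 become acyclic when the edges entering $o$ are removed, but the number of trips needed is not part of the input. We now show that prescribing the number of trips reduces the difficulty to that of the stable marriage problem.

Let $H$ be an acyclic switch graph with $n$ vertices. Suppose that $s(v)\in\mathbb Z_+$ trains start at each vertex $v$, and let $\ell_s(v)$ be the total number of trains that visit $v$. Then $\ell=\ell_s$ satisfies
$$
\ell(v)=s(v)+\sum_{e=uv}\ell_e,\qquad
\ell_e:=\begin{cases}\lceil \ell(u)/2\rceil&\text{if $e$ is the first edge of $u$,}\\ \lfloor \ell(u)/2\rfloor&\text{if $e$ is the second edge of $u$.}\end{cases} \tag{6.1}
$$
Since $H$ is acyclic, this system has only one solution. Let $s_T$ be the vector equal to $T$ at $o$ and to 0 elsewhere.

**Lemma 6.1.** *One can compute in NC vectors $k,r\in\mathbb Z_+^V$ such that $r(v)\le 2n+2$ for all $v$ and $\ell_{s_T}=2k+\ell_r$.*

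**Proof.** For $s\in\mathbb R^V$, let $As$ denote the unique solution $y$ of the linear system
$$
y(v)=s(v)+\tfrac12\sum_{e=uv}y(u).
$$
Then $(As)(v)=\sum_u s(u)P(u,v)$, where $P(u,v)$ is the expected number of visits to $v$ by the uniform random walk started at $u$. Since $H$ is acyclic, $0\le P(u,v)\le1$.

Put $y^*:=As_T$. (This is the flow through the vertices in the multiple of the rotation that sends $T$ units through $o$, taken in the part of $\hat H$ reachable from $o$.) We round this flow down with a small margin. Let $\delta(v)$ be the indegree of $v$, and define
$$
y:=y^*-A\delta,\qquad k(v):=\max\{0,\lfloor y(v)/2\rfloor\},\qquad r(v):=s_T(v)+\sum_{e=uv}k(u)-2k(v).
$$
The indegrees sum to at most $2n$, so $y^*(v)-2n\le y(v)\le y^*(v)$. As $y^*\ge0$, we also have
$$
y(v)/2-1\le k(v)\le y^*(v)/2 . \tag{6.2}
$$

If $k(v)=0$, then clearly $r(v)\ge0$. Otherwise
$$
2k(v)\le y(v)=s_T(v)+\sum_{e=uv}\bigl(y(u)/2-1\bigr)\le s_T(v)+\sum_{e=uv}k(u),
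$$
and again $r(v)\ge0$. In the other direction, (6.2) gives
$$
r(v)\le y^*(v)-2k(v)\le y^*(v)-y(v)+2\le 2n+2 .
$$

Adding $2k(u)$ to $\ell(u)$ adds $k(u)$ to $\ell_e$ for both edges $e$ leaving $u$. By the definition of $r$, the vector $2k+\ell_r$ therefore solves (6.1) for $s=s_T$. So it equals $\ell_{s_T}$.

Finally, the matrix $P$ is the sum of the powers $0,\dots,n-1$ of the transition matrix of the walk. Hence it is computable in NC, and so are $k$ and $r$. ∎

**Theorem 6.2.** *DIGICOMP and CCV are equivalent under NC reductions. In particular, DIGICOMP is P-complete under such reductions if and only if the stable marriage problem in (2.3) is.*

**Proof.** By (2.3), it suffices to reduce DIGICOMP to CCV. By Lemma 6.1, we have to decide whether $\ell_r(d)\ge\theta':=\theta-2k(d)$. All values of $\ell_r$ are at most $R:=n(2n+2)$. So we may assume that $1\le\theta'\le R$, as otherwise the answer is known.

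We now use the simulation of switches by sorting, as for the unary problem in [1]. Each edge $e$ is represented by a bundle of $R$ wires. Process the vertices in a topological order. At a vertex $v$, collect the bundles of the entering edges, $r(v)$ new wires with value 1, and $2R$ new wires with value 0. Sort these wires by the bubble-sort comparator network, putting the ones first. If $v$ is a switch, assign the positions $1,3,\dots,2R-1$ to its first edge and the positions $2,4,\dots,2R$ to its second edge.

By induction and (6.1), the sorted list at $v$ contains exactly $\ell_r(v)$ ones. So position $\theta'$ at $d$ carries the answer. The circuit has polynomial size, and its wiring depends only on $H$ and $r$ and can be constructed in NC. ∎

**Remark 2.** The same simulation shows why the proof of Theorem 5.4 needs long routes. In any switch graph, let $\ell^t$ count the first $t$ vertex visits of a single train. Then $\ell^{t+1}$ is obtained by substituting $\ell^t$ into the right-hand side of (6.1), with $s=s_1$. Each such step is performed by one layer of sorting networks. Hence instances whose route has polynomially bounded length reduce to CCV.

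## 7. Chip-firing

In chip-firing a vertex holds its chips until it can serve all its edges. The number of chips held in this way varies during one turn of the rotation, and the game stops when too many are held. We use the petals of Example 1 to control this number.

Consider a 3-CNF formula in variables $x_1,\dots,x_n$, with three distinct variables in each clause. Let $p_1,\dots,p_n$ be the first $n$ odd primes, and let $\Lambda$ be their product. Following [18], we form a list $\mathcal C$ of pairs $(r,m)$, each forbidding the residue $r$ modulo $m$:

- for each $i$, forbid the residues $2,\dots,p_i-1$ modulo $p_i$;
- for each clause on $x_i,x_j,x_k$, forbid the residue modulo $p_ip_jp_k$ whose remainders modulo $p_i,p_j,p_k$ form the 0–1 assignment that falsifies the clause.

An integer is *free* if it has none of the forbidden residues. The moduli are polynomially bounded, and their least common multiple is $\Lambda$. The Chinese remainder theorem gives:

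**(7.1)** The formula is satisfiable if and only if one of the numbers $0,\dots,\Lambda-1$ is free. The number $\Lambda-1$ is never free.

Write $\langle t\rangle_m$ for the remainder of $t$ modulo $m$, and $[\,\cdot\,]$ for the indicator of a condition. For $(r,m)\in\mathcal C$, form the list $A(r,m)$ from $0,1,\dots,m-1$ by replacing the entry $\langle -r-1\rangle_m$ with a second copy of $\langle -r\rangle_m$.

**Lemma 7.1.** *For every integer $t$,*
$$
\sum_{a\in A(r,m)}\langle t+a\rangle_m=\binom m2+1-m\,[\,t\equiv r \pmod m\,].
$$

**Proof.** The sum over $a=0,\dots,m-1$ equals $\binom m2$. The replacement adds $\langle t-r\rangle_m-\langle t-r-1\rangle_m$. This difference is $1-m$ if $t\equiv r\pmod m$, and 1 otherwise. ∎

For each $(r,m)\in\mathcal C$ and each entry $a$ of $A(r,m)$, take a petal of order $m$. For the vertex $v$ of this petal, put $m_v:=m$ and $a_v:=a$. Glue all the petals at $h$. The resulting graph $G$ is simple and strongly connected, and it has polynomial size. The outdegree of $h$ is $K:=\sum_{(r,m)\in\mathcal C}m$. By Lemma 3.2, the rotation of $G$ has $\rho(h)=\Lambda$.

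For $t\in\mathbb Z_+$, define a configuration $\sigma_t$ by
$$
\sigma_t(v):=\langle t+a_v\rangle_{m_v},\qquad
\sigma_t(h):=K-1+\sum_{(r,m)\in\mathcal C}m\,[\,t\equiv r\pmod m\,],
$$
with no chips on the vertices $w_i$ of the petals. By Lemma 7.1, the total number of chips in $\sigma_t$ does not depend on $t$. Also $\sigma_t(h)\ge K$ if and only if $t$ is not free. The configurations $\sigma_0,\dots,\sigma_{\Lambda-1}$ are the stages of one turn of the rotation, in the following sense.

**Lemma 7.2.** (i) *If $t$ is not free, then some game leads from $\sigma_t$ to $\sigma_{t+1}$.*

(ii) *If $t\ge0$ is free, then $h$ fires at most $t$ times in any game from $\sigma_0$.*

**Proof.** (i) Fire $h$. Then fire each vertex $v$ that now holds $m_v$ chips, followed by the vertices $w_i$ of its petal. The resulting configuration agrees with $\sigma_{t+1}$ outside $h$. It also agrees at $h$, because the total number of chips is preserved.

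(ii) Consider any moment at which $h$ has fired exactly $t$ times. Each $v$ then holds a nonnegative number of chips congruent to $t+a_v$ modulo $m_v$. So it holds at least $\sigma_t(v)$ chips. Consequently $h$ holds at most $\sigma_t(h)=K-1$ chips and cannot fire. ∎

**Theorem 7.3.** *For chip-firing on simple strongly connected directed graphs, the halting problem is NP-complete and the reachability problem is coNP-complete. This holds even when the numbers of chips are written in unary.*

**Proof.** Membership is (2.4). The graph $G$ and the configurations $\sigma_0$ and $\sigma_{\Lambda-1}$ can be constructed in polynomial time, and they contain polynomially many chips.

Suppose that the formula is unsatisfiable. Then no integer is free. By Lemma 7.2(i), there is an infinite game from $\sigma_0$, and it passes through $\sigma_{\Lambda-1}$.

Suppose that the formula is satisfiable. By (7.1) and Lemma 7.2(ii), $h$ fires at most $\Lambda-2$ times in any game from $\sigma_0$. Each $v$ receives chips only from $h$, and each $w_i$ only from its $v$. So every game from $\sigma_0$ is finite.

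Moreover, if a game with $t$ firings of $h$ ended in $\sigma_{\Lambda-1}$, we would have $t\equiv-1\pmod{m_v}$ for all $v$. This gives $t\equiv-1\pmod\Lambda$, and hence $t\ge\Lambda-1$, which is impossible. So $\sigma_{\Lambda-1}$ is not reachable from $\sigma_0$.

Thus satisfiability reduces to halting, and unsatisfiability reduces to reachability. ∎

**Remark 3.** Both hardness proofs in this paper depend on a rotation of exponential size. In an Eulerian graph the rotation is identically 1. Our method therefore says nothing about the halting problem for Eulerian multigraphs with binary multiplicities, which lies in NP ∩ coNP [7, 15]. It would also be interesting to know whether ARRIVAL remains P-hard for graphs of treewidth 2.
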